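\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\HH}{\mathrm H}
\newcommand{\HD}{\mathrm H_{\mathrm D}}
\newcommand{\Hhat}{\widehat{\mathrm H}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BGLhat}{\widehat{\mathrm{BGL}}}
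\newcommand{\Log}{\mathcal{L}og}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Rl}{\mathrm R_\ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Purity for Arakelov motivic cohomology\\ at primes of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holmstrom and Scholbach proved a purity theorem for Arakelov motivic cohomology under a smoothness assumption, and expected it to hold for all projective maps of regular arithmetic schemes. We disprove this expectation and replace smoothness by a necessary and sufficient condition. A map from an arbitrary regular scheme to a smooth scheme over a number ring satisfies purity if and only if it preserves the Euler characteristics of Milnor fibers. The same criterion holds for regular divisors in arbitrary regular schemes. Purity thus fails for the ring of integers of every number field other than $\Q$, while it holds for many schemes with wild singularities.

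For general maps we identify the obstruction to purity. We also show that a criterion in terms of one $\ell$-adic cohomology theory would imply that acyclicity of smooth affine varieties over $\F_p$ is independent of $\ell$.
\end{abstract}

\section{Introduction}

A regular scheme $X$ of finite type over $\Z$ has algebraic invariants, such as its $K$-theory, and analytic ones, which only see the manifold $X(\CC)$. Holmstrom and Scholbach \cite{HS} combined the two into objects $\BGLhat_X$ and $\Hhat_X$ of the stable homotopy category $\SH(X)$. The second represents \emph{Arakelov motivic cohomology}. It is the homotopy fiber of the regulator from the Beilinson motivic cohomology spectrum to $\eta_*\HD$, where $\HD$ is the real Deligne cohomology spectrum and $\eta: X_\Q\to X$ is the generic fiber. The first is the analogue for $K$-theory.

Their main theorem \cite[Theorem 4.13]{HS} concerns a projective map $f:X\to S$ of regular schemes. It provides purity isomorphisms
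\begin{equation}\label{eq:purity}
\BGLhat_X\cong f^*\BGLhat_S\cong f^!\BGLhat_S,\qquad
\Hhat_X\cong f^*\Hhat_S\cong f^!\Hhat_S\{-\dim f\}
\end{equation}
and a Riemann--Roch formula, on the condition that the base change map
$$\alpha^f: f^*\eta_*\HD\to\eta_*\HD$$
is invertible. They verify this condition when $X$ and $S$ are smooth over a common base. They expect the theorem to hold for every $f$, and ask whether $\alpha^f$ is invertible for all closed immersions of flat regular schemes \cite[Section 4.3]{HS}.

The Riemann--Roch formalism has since been extended considerably. D\'eglise \cite{Deg} treats ring spectra that are compatible with pullback and satisfy absolute purity. Navarro \cite{Nav} and Navarro--Navarro \cite{NN} treat singular schemes, non-projective maps, and modules such as $\BGLhat$. In \cite{Nav}, however, the Arakelov spectrum on $X$ is by definition pulled back from the base, and the question above is whether this pullback is the right object. To our knowledge, \eqref{eq:purity} has been neither proved nor disproved outside the smooth situation of \cite{HS}.

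Our results are as follows. For a closed point $x\in X$ of residue characteristic $p\neq\ell$, let
$$e_X(x):=\sum_a(-1)^a\dim(\mathrm R^a\Psi_X\Ql)_{\bar x}$$
be the Euler characteristic of the Milnor fiber of $X/\Z$ at $x$. Suppose that $S$ is smooth over a number ring and $X$ is any regular scheme, or that $S$ is any regular scheme and $X$ is locally a regular divisor in a smooth $S$-scheme. We prove (Theorem \ref{theo:main})
$$\text{\eqref{eq:purity} holds}\iff f^*\mathrm R\Psi_S\Ql\xrightarrow{\ \sim\ }\mathrm R\Psi_X\Ql\text{ at all primes}\iff e_X=e_S\circ f.$$
No tameness or semistability is assumed, and the singularities of the fibers need not be isolated. The implications from left to right hold for all maps of regular schemes. When the conditions fail, there is not even an abstract isomorphism between $f^*\BGLhat_S$ and $f^!\BGLhat_S$. The failure is confined to the middle terms of \eqref{eq:purity}: the outer terms always agree, for formal reasons (Proposition \ref{prop:shriek}).

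For example, purity fails for $\Spec\Z[\sqrt{-1}]\subset\PP^1_\Z$, which answers the question of \cite{HS} in the negative. It holds for the hypersurface $ty^p=p+x_1x_2$ in $\Gm\times\A^3_\Z$, whose fiber at $p$ is singular (Section \ref{sect:examples}).

One case remains, that of higher codimension in a scheme $S$ which itself has bad reduction. There we have an exact motivic criterion (Proposition \ref{prop:obstruction}), but we do not prove that the $\ell$-adic condition is sufficient. The numerical condition is already insufficient in codimension two. Sufficiency of the $\ell$-adic condition, for a single $\ell$, would imply that $\Ql$-acyclicity of smooth affine varieties over $\F_p$ is independent of $\ell$ (Theorem \ref{theo:indep}). We know of no proof of this last statement.

The proof uses Ayoub's motivic nearby cycles $\Psi$ \cite{Ay07,Ay14}. The obstruction to purity at $p$ is $\Phi_f\otimes\Psi(\HD)$, where $\Phi_f$ is the constructible motive of relative vanishing cycles. The difficult step is to deduce that it is zero from the vanishing of the $\ell$-adic realization of $\Phi_f$, without assuming the conservativity conjecture. We do so by relating stalks of $\Phi_f$ to the middle cohomology of affine varieties in characteristic zero, where Hodge theory is available, and then using the dimension argument of Kimura and O'Sullivan \cite{Kim,AK}. The idea of transporting a cohomology theory to characteristic $p$ in this way is due to Ayoub, who does it for Weil cohomologies \cite{Ay20,Ay23}.

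\section{Preliminaries}\label{sect:prelim}

In this section we collect what we need about motives and nearby cycles. We then prove, in Section \ref{sect:milnor}, the $\ell$-adic part of the main theorem. All schemes carrying motives are separated, excellent and of finite dimension. We work with stable $\infty$-categories, so that cones are functorial. All functors are derived.

\subsection{Beilinson motives}

We write $\DM(Y)$ for the category of Beilinson motives, equivalently of \'etale motives with rational coefficients \cite[16.2.18]{CD}. Its unit is $\one$, and $\DM_c(Y)$ is the subcategory of constructible, i.e., compact objects. We put $M\{m\}:=M(m)[2m]$. The pullback of a motive from a base field is denoted by the same letter. The following facts \cite[Sections 4.2--4.4, 14, 15]{CD} are used throughout.

The six functors preserve constructibility for maps of finite type. The functors $g_*$ and $g^!$ commute with sums and with base change along pro-\'etale maps. \emph{Continuity} holds: on a cofiltered limit of schemes with affine transition maps, constructible motives come from a finite stage, and $\Hom(M,E)$ is the colimit of the corresponding groups if $M$ is constructible. A motive is zero if its restrictions to all points are zero (see also \cite[Proposition B.3]{BH}).

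Over a field $k$, constructible motives are dualizable. Hence, for a map $g$ of $k$-schemes of finite type and any $E\in\DM(k)$,
\begin{equation}\label{eq:projection}
g_*M\otimes E\cong g_*(M\otimes E),\qquad g^!M\otimes E\cong g^!(M\otimes E).
\end{equation}
The same holds in $\SH$ if $k=\Q$.

For $\ell$ invertible on $Y$, the realization $\Rl:\DM_c(Y)\to\mathrm D^b_c(Y,\Ql)$ commutes with the six functors \cite{Ay14}, \cite[7.2.24]{CD16}. A map of constructible motives over a field is \emph{homologically trivial} if it induces zero on the geometric stalk of $\Rl$.

\begin{defi}
Let $k$ be a field and let $1_E:\one\to E$ be a map in $\DM(k)$. A map $u:N_1\to N_2$ of constructible motives over an extension field of $k$ is \emph{$E$-even} if
$$\Lambda^ru\otimes1_E:\Lambda^rN_1\to\Lambda^rN_2\otimes E$$
is zero for some $r\geq1$.
\end{defi}

Any map that factors through an $E$-even map is $E$-even. The next lemma is the standard argument from \cite{Kim,AK}.

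\begin{lemm}\label{lemm:kimura}
Let $N$ be a constructible motive over a field, with $\Rl N=0$. For every $r\geq 1$, $N$ is a retract of $\Lambda^rN\otimes(N^\vee)^{\otimes(r-1)}$.
\end{lemm}

\begin{proof}
The categorical dimension $\dim N\in\Hom(\one,\one)=\Q$ is zero, since $\Rl$ is symmetric monoidal. Let $a_r$ be the antisymmetrizing projector on $N^{\otimes r}$. Its partial trace over the last factor is $\frac{\dim N-r+1}{r}a_{r-1}$. So its partial trace over the last $r-1$ factors is $\frac{(-1)^{r-1}}{r}\mathrm{id}_N$. By construction, this map factors through $\Lambda^rN\otimes(N^\vee)^{\otimes(r-1)}$.
\end{proof}

\subsection{Nearby cycles}

Let $T$ be the spectrum of an excellent strictly henselian discrete valuation ring, with closed point $\sigma$ and generic point $\tau$. A uniformizer defines a Kummer extension $\one\to\mathcal K\to\one(-1)$ in $\DM(\tau)$. The commutative ring object $\Log:=\colim_r\Sym^r\mathcal K$ sits in a triangle
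\begin{equation}\label{eq:log}
\one\to\Log\to\Log(-1),
\end{equation}
and each $\Sym^r\mathcal K$ is a finite extension of Tate twists of $\one$ \cite[Section 11]{Ay14}. For a finite separable extension $L$ of a field, let $\mathcal A_L$ be the direct image of $\one_L$. Put $\mathcal A:=\colim_L\mathcal A_L\in\DM(\tau)$, with $L$ running through the finite subextensions of a separable closure. The normalized traces split the unit $\one\to\mathcal A$.

For $Y$ of finite type over $T$, with fibers $\iota:Y_\sigma\to Y$ and $\jmath:Y_\tau\to Y$, and for $K\in\DM(Y_\tau)$, put
$$\chi K:=\iota^*\jmath_*K,\qquad\Upsilon K:=\chi(K\otimes\Log),\qquad\Psi K:=\chi(K\otimes\Log\otimes\mathcal A).$$
We add a subscript $Y$ when needed. These functors preserve colimits and are lax symmetric monoidal. The last two are Ayoub's unipotent and total nearby cycles; see \cite[Sections 10, 11]{Ay14}, and \cite[Proposition 1.5.7]{Pre} for the description by colimits.

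\begin{theo}[Ayoub {\cite[Chapter 3]{Ay07}, \cite[Section 10]{Ay14}}]\label{theo:ayoub}
\leavevmode
\begin{enumerate}[(i)]
\item There are natural maps $g^*\Psi\to\Psi g^*$, $g_!\Psi\to\Psi g_!$ and $\Psi g_*\to g_*\Psi$. The first is invertible for smooth $g$, the other two for proper $g$.
\item $\Psi$ preserves constructibility. Under $\Rl$, it corresponds to the classical nearby cycles functor, compatibly with (i).
\item $\Psi_T:\DM(\tau)\to\DM(\sigma)$ is symmetric monoidal, and $\Psi_YK\otimes\Psi_TE\to\Psi_Y(K\otimes E)$ is invertible for $E\in\DM(\tau)$.
\item If $Y/T$ is smooth and $N\in\DM_c(Y_\tau)$ is dualizable, the pairing $\Psi(N^\vee)\otimes\Psi N\to\Psi\one=\one$ identifies $\Psi(N^\vee)$ with $\underline{\Hom}(\Psi N,\one)$.
\end{enumerate}
\end{theo}

The composition
\begin{equation}\label{eq:forget}
g_!\Psi\to\Psi g_!\to\Psi g_*\to g_*\Psi
\end{equation}
is the map forgetting supports. Indeed, by compactifying $g$ one reduces to an open immersion, where it suffices to check this on the open subscheme.

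\begin{lemm}\label{lemm:upsilon}
$\Upsilon K$ is a direct summand of $\Psi K$, and there is a triangle $\chi K\to\Upsilon K\to\Upsilon K(-1)$. If $K$ is constructible and $\Rl\chi K=0$, then $\Rl\Upsilon K=0$.
\end{lemm}

\begin{proof}
The first two claims follow from the splitting of $\one\to\mathcal A$ and from \eqref{eq:log}. If $K$ is constructible, $\Upsilon K$ is therefore compact. So it is a retract of some $\chi(K\otimes\Sym^r\mathcal K)$, which is a finite extension of twists of $\chi K$.
\end{proof}

The following notion retains one consequence of Artin's vanishing theorem, in a form that requires no t-structure.

\begin{defi}
Let $Y$ be affine of finite type over a field $k$, and let $1_E:\one\to E$ be a map in $\DM(k)$. We call $K\in\DM_c(Y)$ \emph{$E$-perverse} if, for every affine \'etale $Y$-scheme $U$ and every $k$-morphism $g:U\to\A^d_k$, $d\geq0$, the map
$$g_!(K|_U)[-d]\to g_*(K|_U)[-d]$$
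is $E$-even at the generic point of $\A^d_k$.
\end{defi}

\begin{lemm}\label{lemm:perverse}
\leavevmode
\begin{enumerate}[(i)]
\item Let $Y$ be affine of finite type over $T$. If $K\in\DM_c(Y_\tau)$ is $E$-perverse, then $\Psi K$ is $\Psi_TE$-perverse.
\item Let $Y$ be affine of finite type over an algebraically closed field $k$. Let $\Psi_\infty$ denote nearby cycles over the henselization $T_\infty$ of $\PP^1_k$ at $\infty$. If $K\in\DM_c(Y\times\A^1)$ is $E$-perverse, then so is $\Psi_\infty K[-1]\in\DM_c(Y)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i): an affine \'etale $Y_\sigma$-scheme with $d$ functions lifts to an affine \'etale $Y$-scheme $U$ with a map $g:U\to\A^d_T$. Let $u:N_1\to N_2$ be the map $g_!K[-d]\to g_*K[-d]$ on $\A^d_\tau$. By \eqref{eq:forget}, it is enough to show that $\Psi u$ is $\Psi_TE$-even at the generic point $\xi$ of $\A^d_\sigma$.

By continuity, outside a proper closed subset of $\A^d_\tau$ the $N_a$ are dualizable and $\Lambda^ru\otimes1_E=0$. The closure of this subset in $\A^d_T$ misses $\xi$, so we may remove it. Consider the maps
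$$(\Psi N_2)^{\otimes r}\xrightarrow{\ \mu\ }\Psi(N_2^{\otimes r})\to\big(\Psi(N_2^\vee)^{\otimes r}\big)^\vee$$
at $\xi$, given by the lax monoidal structure. Their composition is adjoint to the $r$-th tensor power of the pairing in Theorem \ref{theo:ayoub}(iv). It is thus invertible, and $\mu$ is split injective. As $\mu$ is natural and equivariant for the symmetric group, the composition of $\Lambda^r\Psi u\otimes1_{\Psi_TE}$ with the split injection
$$\Lambda^r\Psi N_2\otimes\Psi_TE\to\Psi(N_2^{\otimes r})\otimes\Psi_TE\cong\Psi(N_2^{\otimes r}\otimes E)$$
factors through $\Psi(\Lambda^ru\otimes1_E)=0$.

(ii): let $\tau$ be the generic point of $T_\infty$. We have $\Psi_{T_\infty}E=E$, compatibly with $1_E$, since $E$ is a colimit of dualizable motives over $k$. By (i), it suffices to show that $K[-1]$ is $E$-perverse on $Y_\tau$. A pair $(U,g)$ over $\tau$ descends to a pair $(U',g')$ over an affine curve that is \'etale over $\A^1$. Then $U'$ is affine and \'etale over $Y\times\A^1$, and $g'$ yields a map $G:U'\to\A^{d}\times\A^1$. The scheme $U$ is open and closed in $U'\times_{\A^1}\tau$. Hence $g_!K[-d-1]\to g_*K[-d-1]$ is a direct summand of the pullback of $G_!K[-d-1]\to G_*K[-d-1]$, which is generically $E$-even.
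\end{proof}

\subsection{Milnor fibers}\label{sect:milnor}

Fix a prime $p$ and let $T$ be the strict henselization of $\Spec\Z$ at $p$. For $X$ of finite type over $\Z$, the symbols $X_\sigma$, $X_\tau$ and $\Psi_X$ refer to $X\times T$. The number $e_X(x)$ of the introduction is the categorical dimension of $(\Psi_X\one)_{\bar x}$, so it does not depend on $\ell$.

\begin{defi}
Let $f:X\to S$ be a map of regular schemes of finite type over $\Z$. Its \emph{vanishing motive} at $p$ is
$$\Phi_f=\Phi_{f,p}:=\cone(f^*\Psi_S\one\to\Psi_X\one)\in\DM_c(X_\sigma).$$
The \emph{corank} of $f$ is the maximum, over the closed points $x\in X$, of the dimension of the kernel of
$$\mathfrak m_{f(x)}/\mathfrak m_{f(x)}^2\otimes k(x)\to\mathfrak m_x/\mathfrak m_x^2.$$
\end{defi}

The corank of a closed immersion is its codimension. Any map to the spectrum of a number ring has corank at most one.

\begin{lemm}\label{lemm:corank}
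If $f$ has corank at most one, then $X$ is locally a principal Cartier divisor in a connected affine smooth $S$-scheme.
\end{lemm}

\begin{proof}
Near a closed point $x$, embed $X$ in $\A^N_S$ with codimension $c\geq1$. It is defined by $c$ functions that are independent in the cotangent space $\mathfrak m/\mathfrak m^2$ of $\A^N_S$ at $x$. The residue fields are finite, so the kernel of $\mathfrak m/\mathfrak m^2\to\Omega_{\A^N_S/S}\otimes k(x)$ is $\mathfrak m_{f(x)}/\mathfrak m^2_{f(x)}\otimes k(x)$. By assumption, the span of the $c$ functions meets this kernel in dimension at most one. Thus $c-1$ of them define a scheme that is smooth over $S$ near $x$.
\end{proof}

Replacing $S$ by this smooth $S$-scheme does not change $\Phi_f$. After base change to $T$, we are therefore in the following situation:
\begin{quote}
$(*)$\quad $S$ is affine of finite type over $T$, and $S_\tau$ is smooth of pure dimension $n$. The map $f=i:X\to S$ is the inclusion of the zero scheme of a function $h$, and $h:S_\tau\to\A^1_\tau$ is smooth along $X_\tau$.
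\end{quote}
We write $j$ for the open complement of $i$, and use the same letters on the fibers. By localization,
\begin{equation}\label{eq:phi}
\Phi_f=i^*\Psi(j_!\one)[1].
\end{equation}
For smooth $S$, the next statement follows from Gabber's theorem on the perversity of vanishing cycles \cite[Section 4]{Ill}. The compactification argument in its proof goes back to Deligne \cite[Th.\ finitude]{SGA}.

\begin{prop}\label{prop:euler}
In the situation $(*)$, suppose that the stalks of $\Rl\Phi_f$ at all closed points have Euler characteristic zero. Then $\Rl\Phi_f=0$.
\end{prop}

\begin{proof}
Put $\Theta:=i^*\Psi(j_!\Ql[n])$ and suppose $\Theta\neq0$. Let $y$ be a generic point of its support, with closure $Z$ of dimension $d$. We show that $\Theta_{\bar y}$ is concentrated in degree $-d$. Its Euler characteristic is then nonzero, and so is the one at a general closed point of $Z$, a contradiction.

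The sheaf $\Psi(j_!\Ql[n])$ is perverse \cite[4.1.3]{BBD}, \cite[4.5]{Ill}. So $\Theta_{\bar y}$ lies in degrees $\leq-d$.

For the other bound, shrink $S$ so that $\Theta$ is supported on $Z$. Choose $g:S\to\A^d_T$ generically finite on $Z$, and a compactification $G:\bar S\to\A^{d}_T\times\A^1$ of $(g,h)$. Let $K$ be the extension by zero of $\Ql[n]$ from the smooth affine scheme $S_\tau\setminus X_\tau$ to $\bar S_\tau$. By Artin's theorem \cite[4.1.2]{BBD}, $\mathcal E:=G_*K$ lies in perverse degrees $\geq0$. It vanishes on $\A^d_\tau\times\{0\}$.

Let $\bar\xi$ be a geometric generic point of $\A^d_\sigma\times\{0\}$, and let $B$ be the geometric generic fiber over $T$ of the strict localization of $\A^{d+1}_T$ at $\bar\xi$. Proper base change gives
$$\RG(\bar S_{\bar\xi},\Psi K)=(\Psi\mathcal E)_{\bar\xi}=\RG(B,\mathcal E).$$
On the open subset $S_{\bar\xi}=X_{\bar\xi}$ of $\bar S_{\bar\xi}$, the complex $\Psi K$ equals $\Theta$ and has finite support. Hence $\Theta_{\bar y}$ is a direct summand of $\RG(B,\mathcal E)$.

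The perversity bound says that $\mathcal H^a\mathcal E=0$ for $a<-d-1$, and that local sections of $\mathcal H:=\mathcal H^{-d-1}\mathcal E$ are determined by their generic stalks. The scheme $B$ is integral, being a limit of generic fibers of regular local schemes. It contains a point over $\A^d_\tau\times\{0\}$, where the stalk of $\mathcal H$ is zero. A section of $\mathcal H$ over $B$ thus vanishes at the generic point, and is zero. Therefore $\RG(B,\mathcal E)$ lies in degrees $\geq-d$.
\end{proof}

\section{The Deligne cohomology spectrum at a prime}\label{sect:deligne}

Let $\HD\in\DM(\Q)$ be the ring spectrum representing real Deligne cohomology \cite[Theorem 3.6]{HS}. This section studies its nearby cycles at a prime $p$. The goal is Theorem \ref{theo:divisor}, which serves as a substitute for the conservativity of $\Rl$.

\subsection{Nilpotence}

All we need to know about $\HD$ is contained in the following lemma.

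\begin{lemm}\label{lemm:hodge}
\leavevmode
\begin{enumerate}[(i)]
\item A composition of two homologically trivial maps in $\DM_c(\Q)$ induces zero on $\Hom(-,\HD)$.
\item The unit of $\HD$ does not factor through a homologically trivial map $\one\to N$ in $\DM_c(\Q)$.
\item If $L$ is a totally real number field, then $\HD\otimes\mathcal A_L\cong\HD^{\oplus[L:\Q]}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Statements (i) and (ii) involve finitely many constructible motives and maps. After a twist by $m\gg0$, these come from compact objects of the effective category, that is, of the \'etale and $\A^1$-localization of complexes of presheaves of $\Q$-vector spaces on smooth $\Q$-schemes. There, $\HD(m)$ is represented by
$$\cone\big(E_\RR(m)\oplus F^mE\to E\big)[-1],$$
where $E$ is Burgos' complex of logarithmic forms invariant under the infinite Frobenius. All three terms are $\A^1$-invariant and satisfy \'etale descent \cite[Theorem 2.8 and its proof, Lemma 3.5]{HS}.

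A compact effective motive $N$ is a direct summand of the motive of a bounded complex $Y_\bullet$ in the $\Q$-linearized category of smooth schemes. The total complex of logarithmic forms on $Y_\bullet(\CC)$ is a mixed Hodge complex, so its differential is strict for $F$ (\cite{Bur}, \cite[8.1.9, 8.1.15]{Del}). Hence $\Hom(N,F^mE)\to\Hom(N,E)$ is injective, and we get a functorial exact sequence
$$\Hom(N,E[-1])\to\Hom(N,\HD(m))\to\Hom(N,E_\RR(m)).$$
The outer terms are functorial direct summands of Betti cohomology groups of $N$. By the comparison of Betti and $\ell$-adic cohomology, homologically trivial maps induce zero on them. This gives (i). For $N=\one(m)$ the left term is zero, so the unit has nonzero image in the right term. This gives (ii).

(iii): the primitive idempotents of $\HH^0_{\mathrm D}(\Spec L,0)=\RR^{[L:\Q]}$ define a map of $\HD$-modules $\HD^{\oplus[L:\Q]}\to\HD\otimes\mathcal A_L$. On a smooth $\Q$-scheme $Y$, it induces the decomposition of the Deligne cohomology of $Y_L$ given by $Y_L\otimes_\Q\RR=\coprod Y_\RR$. So it is an isomorphism.
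\end{proof}

\begin{lemm}\label{lemm:nil}
Let $u:N_1\to N_2$ be a homologically trivial map of constructible motives over a field $F$ of characteristic zero. Then $u^{\otimes r}\otimes1_{\HD}=0$ for $r\gg0$.
\end{lemm}

\begin{proof}
By duality we may assume $N_2=\one$. Write $N=N_1$. By continuity, $u$ comes from a map of dualizable motives on a smooth connected scheme $g:Y\to\Spec\Q$ dominated by $\Spec F$.

The cohomology sheaves of $\Rl N^\vee$ are lisse, and the map $\Ql\to\Rl N^\vee$ is zero on the generic stalk. It therefore factors through a complex in degrees $\leq-1$. Its $r$-th tensor power factors through a complex in degrees $\leq-r$, and so vanishes on $Y_{\overline\Q}$ if $r>2\dim Y$. For such $r$, both maps
$$g_\sharp N^{\otimes2r}\to g_\sharp N^{\otimes r}\to g_\sharp\one$$
are homologically trivial. Here $g_\sharp=g_!\{\dim Y\}$ is left adjoint to $g^*$. By Lemma \ref{lemm:hodge}(i) and adjunction, the composition $N^{\otimes2r}\to\one\to\HD$ is zero on $Y$.
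\end{proof}

\subsection{Negligible motives}

From now on $T$ is as in Section \ref{sect:milnor}, so that $\sigma=\Spec\overline\F_p$.

\begin{defi}
Put $W=W_p:=\Psi_T(\HD)$, a ring object in $\DM(\overline\F_p)$. A motive $M$ on an $\overline\F_p$-scheme is \emph{negligible} if $M\otimes W=0$. A \emph{$W$-equivalence} is a map with negligible cone.
\end{defi}

Since $W$ is a ring, a map $v$ satisfies $v\otimes\mathrm{id}_W=0$ if and only if $v\otimes1_W=0$.

\begin{lemm}\label{lemm:necessary}
A negligible constructible motive $M$ satisfies $\Rl M=0$ for every $\ell\neq p$.
\end{lemm}

\begin{proof}
Write $\HD$ as a filtered colimit of objects $N\in\DM_c(\Q)$ under $\one$. As $M$ is compact, $M\to M\otimes\Psi_TN$ is zero for one of them. On a geometric stalk $V$ of $\Rl M$, this says that $V\to V\otimes\Rl N$ is zero. But $\Ql\to\Rl N$ is nonzero on the geometric stalk, by Lemma \ref{lemm:hodge}(ii). Hence $V=0$.
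\end{proof}

\begin{lemm}\label{lemm:lift}
Let $Y$ be affine of finite type over $T$, and let $K\in\DM_c(Y_\tau)$. If $\Rl K$ is a perverse sheaf, then $\Psi K$ is $W$-perverse.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:perverse}(i), it suffices to show that $K$ is $\HD$-perverse. Let $u$ be a map $g_!K[-d]\to g_*K[-d]$ as in the definition, restricted to the generic point. By Artin's theorem \cite[4.1.1, 4.1.2]{BBD}, the realization of its source lies in degrees $\geq0$ and that of its target in degrees $\leq0$. So $\Rl u$ factors through a finite-dimensional vector space in degree zero, and $\Lambda^ru$ is homologically trivial for some $r$. By Lemma \ref{lemm:nil}, $(\Lambda^ru)^{\otimes r'}\otimes1_{\HD}=0$ for some $r'$. Finally, $\Lambda^{rr'}u$ is a retract of $(\Lambda^ru)^{\otimes r'}$.
\end{proof}

Here is a partial converse to Lemma \ref{lemm:necessary}.

\begin{prop}\label{prop:conservative}
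Let $Y$ be affine of finite type over $\overline\F_p$. Let $M'\to K\to M$ be maps in $\DM_c(Y)$ whose composition is a $W$-equivalence. If $K$ is $W$-perverse and $\Rl M=0$, then $M$ is negligible.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of points $y\in Y$ at which $M_y$ is not negligible. Suppose $\Sigma\neq\emptyset$. If $y\notin\Sigma$, then by continuity $M\to M\otimes W$ vanishes on a dense open subset of $\overline{\{y\}}$, and this subset misses $\Sigma$. Hence $\Sigma$ contains the generic points of its closure.

Pick such a point $y$, and put $Z:=\overline{\{y\}}$ and $d:=\dim Z$. After shrinking $Y$, the motive $M$ is negligible on $Y\setminus Z$. Choose $g:Y\to\A^d$ generically \'etale on $Z$. Let $\xi\in\A^d$ be the generic point, $\rho:y\to\xi$ the induced finite \'etale map, and $N:=\rho_*M_y[-d]$. Consider the composition
$$v:(g_!M')_\xi[-d]\to(g_!K)_\xi[-d]\to(g_*K)_\xi[-d]\to(g_*M)_\xi[-d]\to N.$$
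On the fiber $Y_\xi$, the motive $M'\otimes W\cong M\otimes W$ is supported on the closed point $y$. By the projection formula and \eqref{eq:projection}, $v$ is therefore a $W$-equivalence. Then all $v^{\otimes r}$, and hence all $\Lambda^rv$, are $W$-equivalences.

On the other hand, $v$ is $W$-even, because $K$ is $W$-perverse. So for some $r$ the map $\Lambda^rv\otimes\mathrm{id}_W$ is both zero and invertible, which means that $\Lambda^rN$ is negligible. By Lemma \ref{lemm:kimura}, $N$ is negligible. So is $M_y$, as it is a direct summand of $\rho^*N[d]$. This is a contradiction.
\end{proof}

\subsection{Divisors}

\begin{theo}\label{theo:divisor}
In the situation $(*)$, suppose that $\Rl\Phi_f=0$ for one prime $\ell\neq p$. Then $\Phi_f$ is negligible.
\end{theo}

\begin{proof}
Put $P:=\Psi_S\one$ and let $a:i^*P\to\Psi_X\one$ be the map with cone $\Phi_f$. We apply Proposition \ref{prop:conservative} twice. The first application, to an auxiliary motive, shows that $a$ has a left inverse after tensoring with $W$. This motive plays the role of Beilinson's unipotent vanishing cycles \cite{Bei} of $P$ along $h$. The second application is to $\Phi_f$ itself.

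\emph{Step 1: an auxiliary functor.} Consider
$$S':=\{v(1-v)=hs\}\subset S\times\A^1_s\times\A^1_v,\qquad q:S'\xrightarrow{\ \rho\ }S\times\A^1_s\xrightarrow{\ \pi\ }S.$$
The map $\rho$ is finite and $q$ is smooth, also for $p=2$. A superscript $-$ will denote the $(-1)$-eigenspace of the involution $v\mapsto1-v$. For a motive $K$ on $S_\tau$ or on $S_\sigma$, put
$$\widetilde K:=(\rho_*q^*K)^-,\qquad F_!K:=\pi_!\widetilde K=(q_!q^*K)^-,\qquad F_*K:=\pi_*\widetilde K=(q_*q^*K)^-.$$
Let $\gamma_K:F_!K\to F_*K$ be the map forgetting supports.

Over $S\setminus X$, the map $q$ is the affine line with coordinate $v$, and the involution acts trivially on $q_!q^*$ and $q_*q^*$. By base change, $F_!j_!=0$ and $F_*j_*=0$. Over $X$, the map $q$ consists of two affine lines, which the involution exchanges. By localization,
\begin{equation}\label{eq:F}
F_!K\cong F_!i_*i^*K\cong i_*i^*K\{-1\},\qquad F_*K\cong F_*i_*i^!K\cong i_*i^!K.
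\end{equation}

By Theorem \ref{theo:ayoub}(i), $\widetilde{\Psi K}=\Psi\widetilde K$. Hence \eqref{eq:forget} factors $\gamma_P$ as
\begin{equation}\label{eq:gamma}
F_!\Psi\one\xrightarrow{\ c_!\ }\Psi F_!\one\xrightarrow{\ \Psi\gamma_\one\ }\Psi F_*\one\xrightarrow{\ c_*\ }F_*\Psi\one.
\end{equation}
The natural transformations $c_!$ and $c_*$ are invertible on motives supported on $X$, by homotopy invariance. Naturality for $\one\to i_*\one$ and \eqref{eq:F} therefore identify the map $c_!$ in \eqref{eq:gamma} with $i_*a\{-1\}$. Likewise, the triangle $i_*i^!\one\to\one\to j_*\one$ identifies the cone of $c_*$ with $i_*i^!\Psi(j_*\one)$.

\emph{Step 2: $\Rl\gamma_P$ is invertible.} We check this for the three maps in \eqref{eq:gamma}. For $c_!$, it is the hypothesis. For $c_*$, note that $i^!\Psi(j_*\Ql)$ is Verdier dual to $i^*\Psi(j_!\Ql)\{n\}$ \cite[4.2]{Ill}, which is zero by \eqref{eq:phi}.

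The source and target of $\gamma_\one$ are supported on $X_\tau$, along which $h$ is smooth. By smooth base change, we may thus assume $S_\tau=\A^1$ with coordinate $h$. Then $S'_\tau$ is the affine quadric surface $Q\cong\PP^1\times\PP^1\setminus\Delta$, and $\Rl\gamma_\one$ is the map $\HH^2_c(Q,\Ql)\to\HH^2(Q,\Ql)$ in geometric cohomology. If $e_1,e_2$ are the classes of the two rulings, this is the isomorphism $\langle e_1-e_2\rangle\to\langle e_1,e_2\rangle/\langle e_1+e_2\rangle$.

\emph{Step 3: $\gamma_P$ is a $W$-equivalence.} Let $\chi_\infty$, $\Upsilon_\infty$, $\Psi_\infty$ be the functors attached to the point $s=\infty$ of $\PP^1_\sigma$. Compactifying $\pi$ by $S_\sigma\times\PP^1$ gives
$$\cone(\gamma_P)=\chi_\infty\widetilde P.$$
By Step 2 and Lemma \ref{lemm:upsilon}, $\Rl\Upsilon_\infty\widetilde P=0$.

The complex $\Rl\widetilde\one[n+1]$ is perverse, since $S'_\tau$ is smooth of dimension $n+1$ and $\rho$ is finite. By Lemma \ref{lemm:lift}, $\widetilde P[n+1]$ is $W$-perverse. By Lemma \ref{lemm:perverse}(ii), so is $\Psi_\infty\widetilde P[n]$. Proposition \ref{prop:conservative} shows that its direct summand $\Upsilon_\infty\widetilde P[n]$ is negligible. By Lemma \ref{lemm:upsilon}, $\chi_\infty\widetilde P$ is negligible as well.

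\emph{Step 4: conclusion.} By Steps 1 and 3, there is a map $b:\Psi_X\one\to i^!P\{1\}$ such that $b\circ a$ is a $W$-equivalence. The composition
$$\hofib(b)\to\Psi_X\one\to\Phi_f$$
has the same cone as $b\circ a$, by the octahedral axiom. Since $X_\tau$ is smooth of dimension $n-1$, the motive $\Psi_X\one[n-1]$ is $W$-perverse by Lemma \ref{lemm:lift}. Proposition \ref{prop:conservative} now shows that $\Phi_f$ is negligible.
\end{proof}

\section{Arakelov motivic cohomology}\label{sect:arakelov}

In this section $f:X\to S$ is a map of regular schemes of finite type over $\Z$. This includes schemes over a number ring, equipped with all its complex embeddings, since the Deligne complexes only depend on $X(\CC)$. Over an arithmetic field, \cite[Theorem 4.13]{HS} already holds unconditionally. We first dispose of the functor $f^!$, then prove the main theorem in Section \ref{sect:purity}, and finally discuss examples and the limits of the criterion.

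\subsection{Definition}

For $A\in\SH(X)$, put
$$\widehat A:=\hofib\big(A\to\eta_*(\eta^*A\wedge\HD)\big).$$
If $A$ is $\BGL_X$ or the Beilinson spectrum, the target agrees with $A\wedge\eta_*\HD$: it is $\bigoplus_m\eta_*\HD\{m\}$ in the first case and $\eta_*\HD$ in the second. So we recover the spectra $\BGLhat_X$ and $\Hhat_X$ of \cite[Definition 4.1]{HS}. The map $\alpha^f:f^*\eta_*\HD\to\eta_*\HD$ is the one that restricts to the identity on $X_\Q$. It induces maps
$$\widehat\alpha:f^*\BGLhat_S\to\BGLhat_X,\qquad\widehat\alpha:f^*\Hhat_S\to\Hhat_X.$$

\begin{defi}
We call $f$ \emph{pure} if both maps $\widehat\alpha$ are isomorphisms.
\end{defi}

As in \cite{HS}, $f$ is \emph{regular projective} if $X$ and $S$ have constant dimension and $f$ factors through a closed immersion into some $\PP^N_S$. We write $\dim f$ for its relative dimension.

\begin{prop}\label{prop:shriek}
For every regular projective $f$, there are isomorphisms $\BGLhat_X\cong f^!\BGLhat_S$ and $\Hhat_X\cong f^!\Hhat_S\{-\dim f\}$. The resulting pushforwards satisfy $\widehat{\mathrm{ch}}\circ f_*=f_*\circ\widehat{\mathrm{Td}}(T_f)\circ\widehat{\mathrm{ch}}$.
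\end{prop}

\begin{proof}
Base change and \eqref{eq:projection} give isomorphisms
$$f^!\eta_*(\eta^*A\wedge\HD)\cong\eta_*f_\Q^!(\eta^*A\wedge\HD)\cong\eta_*(\eta^*f^!A\wedge\HD)$$
of objects under $f^!A$. Hence $f^!\widehat A\cong\widehat{f^!A}$, naturally in $A\in\SH(S)$. The first claim now follows from absolute purity for $\BGL$ and for the Beilinson spectrum \cite[Example 2.4]{HS}. For the second, apply $A\mapsto\widehat A$ to the square in $\SH(X)_\Q$ adjoint to the motivic Riemann--Roch square \cite[Theorem 2.5]{HS}, and use the naturality for $\mathrm{ch}$.
\end{proof}

\subsection{Purity}\label{sect:purity}

\begin{prop}\label{prop:obstruction}
For any $f$, the map $\alpha^f$ is an isomorphism if and only if $\Phi_{f,p}\otimes W_p=0$ for all primes $p$.
\end{prop}

\begin{proof}
Fix $p$. For $E\in\DM(\tau)$, put $C(E):=\cone(f^*\chi_SE\to\chi_XE)$. This functor commutes with colimits and twists. The cone of $\alpha^f$ vanishes on $X_\Q$, and its pullback to $X_\sigma$ is $C(\HD)$. So $\alpha^f$ is invertible if and only if $C(\HD)=0$ for all $p$. By Theorem \ref{theo:ayoub}(iii),
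$$\Phi_f\otimes W=C(\HD\otimes\Log\otimes\mathcal A).$$
If this vanishes, so does its direct summand $C(\HD\otimes\Log)$. Then $C(\HD)=0$ by \eqref{eq:log}.

Conversely, let $C(\HD)=0$. Any finite extension $L$ of $k(\tau)$ is generated by a totally real number. Indeed, $L$ is generated by a root of a monic separable polynomial over $\Q$. By Krasner's lemma, we may replace this polynomial by any $p$-adically close one, and by weak approximation there is such a polynomial with only real roots. Thus $\mathcal A_L$ is a direct summand of the pullback of $\mathcal A_{L_0}$, for a totally real number field $L_0$. Lemma \ref{lemm:hodge}(iii) gives $C(\HD\otimes\mathcal A_L)=0$. Hence $C(\HD\otimes\Sym^r\mathcal K\otimes\mathcal A_L)=0$ for all $r$ and $L$, and we pass to the colimit.
\end{proof}

We can now state and prove the purity theorem.

\begin{theo}\label{theo:main}
Let $f:X\to S$ be a map of regular schemes of finite type over $\Z$. Consider the following conditions.
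\begin{enumerate}[(i)]
\item $\alpha^f$ is an isomorphism.
\item $f$ is pure.
\item There exists some isomorphism $f^*\BGLhat_S\cong\BGLhat_X$, or some isomorphism $f^*\Hhat_S\cong\Hhat_X$.
\item For every prime $p$ and every $\ell\neq p$, the map $f^*\mathrm R\Psi_S\Ql\to\mathrm R\Psi_X\Ql$ of nearby cycles at $p$ is an isomorphism.
\item For every prime $p$, this map is an isomorphism for at least one $\ell\neq p$.
\item $e_X(x)=e_S(f(x))$ for all closed points $x\in X$.
\end{enumerate}
Then $\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Leftrightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(v)}\Rightarrow\mathrm{(vi)}$. All six conditions are equivalent if $f$ has corank at most one, or if $S$ is smooth over a number ring. For regular projective $f$, isomorphisms as in \eqref{eq:purity} exist if and only if $f$ is pure.
\end{theo}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v)$\Rightarrow$(vi) are clear. Proposition \ref{prop:obstruction} and Lemma \ref{lemm:necessary} give (i)$\Rightarrow$(iv).

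(iii)$\Rightarrow$(i): in either case we get $\bigoplus_mf^*\Hhat_S\{m\}\cong\bigoplus_m\Hhat_X\{m\}$, by rationalizing in the first case. Let $\iota:X_p\to X$ be the fiber at a prime, and let $N\in\DM_c(X_p)$. The group $\Hom(\iota_*N,\one)$ is countable. Indeed, $\iota_*N$ lies in the thick subcategory generated by twisted motives of smooth $X$-schemes, and these schemes have countable $K$-groups. Since $\iota^!\eta_*=0$, we have $\Hom(\iota_*N,\Hhat_X)=\Hom(\iota_*N,\one)$.

As $\iota_*N$ is compact, it follows that $\Hom(\iota_*N,f^*\Hhat_S)$ is countable for all $N$. The triangle $f^*\Hhat_S\to\one\to f^*\eta_*\HD$ then shows that $\Hom(\iota_*N,f^*\eta_*\HD)$ is countable. But this group is a vector space over $\Hom(\one,\HD)=\RR$, so it is zero. Thus $\iota^!f^*\eta_*\HD=0$ for all $p$, which is equivalent to (i) by \cite[Lemma 4.11(ii)]{HS}.

(vi)$\Rightarrow$(i) in corank at most one: by Proposition \ref{prop:obstruction}, we have to show that $\Phi_{f,p}$ is negligible. This is local on $X$, so by Lemma \ref{lemm:corank} we may assume that we are in the situation $(*)$. Proposition \ref{prop:euler} gives $\Rl\Phi_{f,p}=0$, and Theorem \ref{theo:divisor} applies.

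If $S$ is smooth over the spectrum $B$ of a number ring, then $\alpha^{S\to B}$ is invertible and $e_S$ is the pullback of $e_B$. So (i) and (vi) hold for $f$ if and only if they hold for $X\to B$, which has corank at most one. The last assertion follows from Proposition \ref{prop:shriek} and (ii)$\Leftrightarrow$(iii).
\end{proof}

\begin{coro}\label{coro:base}
Let $B$ be the spectrum of a number ring, let $S/B$ be smooth, and let $X$ be regular. A map $f:X\to S$ is pure if and only if $X/B$ has no rational $\ell$-adic vanishing cycles at any closed point of $B$. This holds if and only if all Milnor fibers of $X/B$ have Euler characteristic one.
\end{coro}

\begin{proof}
Over a point of $B$ with ramification index $e$, a Milnor fiber of $X/\Z$ is the disjoint union of $e$ conjugates of the Milnor fiber of $X/B$, and likewise for $S$. So the two conditions are (iv) and (vi) of the theorem.
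\end{proof}

\subsection{Examples}\label{sect:examples}

\begin{exam}
Let $F\neq\Q$ be a number field. Some prime ramifies in $F$, and $e_{\Spec\mathcal O_F}$ is the ramification index. So neither $\Spec\mathcal O_F\to\Spec\Z$ nor any closed immersion $\Spec\mathcal O_F\to\PP^N_\Z$ is pure.

A regular semistable curve over $B$ with a singular fiber is not pure over $B$ either, since the Milnor fiber of a node has Euler characteristic zero. More generally, the Deligne--Milnor formula, proved in the preprint \cite{BP} of Beraldo and Pippi, shows that an isolated non-smooth point of a regular flat $B$-scheme has nonzero vanishing cycles. For schemes with isolated singularities, purity over $B$ is therefore equivalent to smoothness.
\end{exam}

\begin{exam}\label{exam:wild}
Let $q>1$ be a power of $p$. Let $G\in\Z[x_1,\dots,x_m]$ define a regular divisor which is smooth over $\Z[1/p]$, and put
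$$X:=\{ty^q=G(x)\}\subset S:=\Spec\Z[t^{\pm1},y,x_1,\dots,x_m].$$
Then $X$ is regular, and smooth over $\Z[1/p]$. For $G=p$ its fiber at $p$ is nowhere reduced. For $G=p+x_1x_2$ this fiber is singular along a curve. We claim that $X\to S$ is pure in all cases.

Put $X':=\{z^q=G(x)\}$ and adjoin the $q$-th roots of unity to $T$. Consider the finite maps
$$X'\times\Gm\to X,\quad(z,x,w)\mapsto(t,y,x)=(w^q,z/w,x),\qquad\text{and}\qquad X'\to\A^m.$$
On generic fibers they are quotients by $\mu_q$, which scales $z$ and $w$. On special fibers they are universal homeomorphisms. So the nearby cycles of $X$ and of $\A^m$ are the $\mu_q$-invariants of those of $X'\times\Gm$ and of $X'$, respectively. The projection $X'\times\Gm\to X'$ is smooth and equivariant, whence $\mathrm R\Psi_X\Ql=\Ql$. Corollary \ref{coro:base} proves the claim.
\end{exam}

\subsection{Higher corank}

The bound on the corank is optimal for the numerical criterion (vi).

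\begin{exam}
Let $p$ be odd. Over $\Z[1/2]$, put $S:=\{x^2+yz=p\}$ and $X:=\{y=z=0\}\subset S$. Both are regular, and smooth away from $p$. At the only point of $X$ over $p$, their Milnor fibers have the cohomology of a $2$-sphere and of two points, respectively. Thus (vi) holds and (v) fails.
\end{exam}

If $\Rl$ is conservative on constructible motives over fields of positive characteristic, as is conjectured, then (v) implies $\Phi_f=0$, and hence purity, in any corank. We end by showing that an unconditional proof of this implication would settle a question of independence of $\ell$. A variety $Z$ over $\F_p$ is \emph{$\Ql$-acyclic} if $\RG(Z_{\overline\F_p},\Ql)=\Ql$.

We use two results on $p$-adic analytic spaces over $\CC_p$, with finite coefficients prime to $p$.
\begin{itemize}
\item The cohomology of the nearby cycles on a subscheme of the special fiber is the cohomology of its tube (Berkovich \cite[Section 3]{Ber96}).
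\item Let $g$ be a function on a quasi-compact separated rigid variety, and put $P_\epsilon:=\{|g|\leq\epsilon\}$. Then $\HH^*_c(P_\epsilon)\to\HH^*_c(\bigcup_{\epsilon'<1}P_{\epsilon'})$ is bijective for $\epsilon<1$ close enough to $1$ (Huber \cite[Section 2]{Hub98}, with compact supports in the sense of \cite{Hub96}).
\end{itemize}

\begin{theo}\label{theo:indep}
Let $Z$ be a smooth, geometrically connected affine variety over $\F_p$, and let $\ell_1,\ell_2\neq p$ be primes. There is a closed immersion $f:X\to S$ of regular flat $\Z$-schemes, both smooth over $\Z[1/p]$, such that for $\ell\in\{\ell_1,\ell_2\}$
$$\Rl\Phi_{f,p}=0\iff Z\text{ is $\Ql$-acyclic}.$$
Consequently, if $\mathrm{(v)}\Rightarrow\mathrm{(ii)}$ holds in Theorem \ref{theo:main} for all closed immersions, then $\Ql$-acyclicity of smooth affine varieties over $\F_p$ is independent of $\ell\neq p$.
\end{theo}

\begin{proof}
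The last assertion follows from the first and from (ii)$\Rightarrow$(iv). All cohomology below is geometric.

\emph{Step 1: reduction to a hypersurface complement.} By Noether normalization, $Z\subset\A^e_u\times\A^m_v$ with $Z\to\A^e$ finite and surjective. Substitute a large $p$-power of $v_a$ for each $v_a$. This changes $Z$ by a universal homeomorphism, after which each $v_a$ satisfies an equation whose part of highest total degree is a power of $v_a$. Let $C\subset\A^1_{x_0}\times\A^{e+m}$ be the closure of the cone over $\{1\}\times Z$. The projection $\rho:C\to\A^{1+e}$ is finite and surjective, and it is bijective over $x_0=0$.

For a large power $d$ of $p$, the set $C$ is cut out by forms $g_1,\dots,g_r$ of degree $d-1$. Put
$$g:=x_0^d+y_1g_1+\dots+y_rg_r,$$
and rename all variables $x_0,\dots,x_n$. We claim that $U:=\PP^n\setminus\{g=0\}$ is $\Ql$-acyclic if and only if $Z$ is. To see this we compute $I:=\RG_c(\A^{n+1},\mathcal L_\psi(g))$ in two ways, where $\mathcal L_\psi$ is an Artin--Schreier sheaf and the coefficients are $\Lambda:=\overline\Q_\ell$.

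Integrating over the $y_a$ gives $I\{r\}=\RG_c(C,\mathcal L_\psi(x_0))$. The sheaf $\rho_*\Lambda/\Lambda$ vanishes on $x_0=0$, and on $x_0\neq0$ it is pulled back along $u/x_0$. Since $\RG_c(\A^{1+e},\mathcal L_\psi(x_0))=0$, we obtain
$$I\{r\}=\RG_c(\Gm,\mathcal L_\psi)\otimes\cone\big(\RG_c(\A^e)\to\RG_c(Z)\big).$$
The first factor is one-dimensional. By Poincar\'e duality, $I=0$ if and only if $Z$ is acyclic.

Next, let $\mathcal P$ be the cone of the trace map $g_!\Lambda\to\Lambda\{-n\}$ on $\A^1$. Then $\RG_c(\A^1,\mathcal P)=0$ and $I[1]=\RG_c(\A^1,\mathcal P\otimes\mathcal L_\psi)$. The map $\{g\neq0\}\to U\times\Gm$, $x\mapsto([x],g(x))$, is a universal homeomorphism. So on $j:\Gm\to\A^1$ the complex $\mathcal P$ is constant, with value $V:=(\tau_{<2n}\RG_c(U))[1]$. As $\RG_c(\A^1,j_*\Lambda)=0$, the cone of $\mathcal P\to j_*V$ has no cohomology. It is supported at the origin, so it is zero. Finally, $\RG_c(\A^1,j_*\Lambda\otimes\mathcal L_\psi)$ is one-dimensional. Thus $I=0$ if and only if $V=0$, that is, if and only if $U$ is acyclic.

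\emph{Step 2: construction of $f$.} Lift the $g_a$, and with them $g$, to forms over $\Z$. For a power $q>1$ of $p$, to be chosen below, put
$$S:=\{t\,g(x)^q=p\}\subset\Gm\times\A^{n+1}_\Z,\qquad X:=S\cap\{x_1=\dots=x_n=0\}=\{t\,x_0^{dq}=p\}.$$
Both are regular and flat, and smooth over $\Z[1/p]$. By Example \ref{exam:wild}, $\mathrm R\Psi_X\Ql=\Ql$. It remains to show that, at each closed point $(t_0,0)$ of $X_\sigma$, the Milnor fiber of $S$ has the Betti numbers of $U$.

\emph{Step 3: the Milnor fiber.} We use coefficients $\Z/\ell^\nu$; all isomorphisms are compatible with varying $\nu$. Lift $t_0$ to a unit. The tube of $(t_0,0)$ in $S$ is
$$M=\{x:\ \|x\|<1,\ |t_0g(x)^q/p-1|<1\}.$$
Put $\epsilon:=|p|^{1/q}$, and regard $|g|:=|g(x)|/\|x\|^d$ as a function on $\PP^{n,\mathrm{an}}$. The projection $M\to\PP^{n,\mathrm{an}}$ is smooth, with image $\Omega:=\{|g|>\epsilon\}$. Its geometric fibers are isomorphic to $\{|\lambda^{dq}-1|<1\}$. This is an open disc, because $dq$ is a power of $p$. So the trace map gives $\RG_c(M)\cong\RG_c(\Omega)\{-1\}$ \cite[Sections 5.3, 7.2]{Ber93}.

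Apply Huber's theorem to the standard affinoid charts of $\PP^n$ and their intersections, with coefficients $\F_{\ell_1}$ and $\F_{\ell_2}$. By Poincar\'e duality, Mayer--Vietoris and d\'evissage, we can choose $q$, independently of $\nu$, so large that
$$\RG(\{|g|<1\})\to\RG(\{|g|\leq\epsilon\})$$
is an isomorphism. By Berkovich's theorem, the source is the cohomology of the hypersurface $\{g=0\}\subset\PP^n_\sigma$, compatibly with restriction from $\PP^n$. Passing to complements gives $\RG_c(\Omega)\cong\RG_c(U)$. By Poincar\'e duality, $\RG(M)\cong\RG(U)$, as required.
\end{proof}

\end{document}
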